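# The multi-well plate hierarchy from the linear Korn inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolotti derived the Kirchhoff and von Kármán plate models as Γ-limits of a multi-well elastic energy with a second-gradient penalty. His proof first selects a well and then applies the geometric rigidity theorem. We give a short proof that needs neither step. The energy of the whole plate is too small to create a single nucleus of another phase, and in this regime rigidity follows from the linear Korn inequality. We treat all scalings with one lower bound and one recovery formula, under a weaker assumption on the penalty.

## 1. The theorem

Let $S\subset\mathbb R^2$ be a bounded connected Lipschitz domain, $I=(-\frac12,\frac12)$ and $\Omega=S\times I$. Some recovery statements use the following condition.

$(*)$ The outer normal to $S$ exists and is continuous outside a closed $\mathcal H^1$-null subset of $\partial S$.

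Let $U_1,\dots,U_n$ be distinct symmetric positive definite $3\times3$ matrices, and put
$$K_j=SO(3)U_j,\qquad K=\bigcup_jK_j,\qquad \rho(F)=\min\{\operatorname{dist}(F,K),1\}.$$
The wells may be rank-one connected. The density $W:\mathbb R^{3\times3}\to[0,\infty]$ is Borel, frame indifferent, zero on $K$ and $C^2$ near $K$. It satisfies $W\ge c\rho^2$ with $c>0$, which is the weakest growth condition allowed in [T].

Fix $\alpha\ge2$, $p>1$ and $\eta=\eta(h)>0$. With $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$, define
$$E_h(y)=h^{-\alpha}\int_\Omega W(\nabla_hy)+\eta^p|\nabla_h^2y|^p,\qquad y\in W^{1,2}(\Omega;\mathbb R^3),$$
where $E_h(y)=\infty$ if $\nabla^2y\notin L^p$. Put
$$\varepsilon=h^{\alpha/2-1},\qquad \sigma=\max\{\varepsilon h,\varepsilon^2\},$$
so that $h^\alpha=(\varepsilon h)^2$. We assume that, as $h\to0$,
$$h^{\alpha+1}/\eta^3\to0,\qquad \eta^p\varepsilon^p/h^\alpha\to0.\tag{H}$$
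Comparing exponents gives $\frac1p<\frac56-\frac2{3\alpha}$. In particular $p>6/5$.

We write $X'$ for the upper left $2\times2$ block of $X$, and pad smaller matrices and vectors with zeros. A hat denotes the average over $x_3\in I$, and $f_D$ is the mean of $f$ over $D$. The indices $a,b$ range over $\{1,2\}$. "Smooth" means $C^\infty(\bar S)$.

For a given well $U=U_j$, set
$$Q(X)=D^2W(U)[U^{-1}X,U^{-1}X],\qquad \bar Q(Y)=\min_{\xi\in\mathbb R^3}Q(Y+\xi\otimes e_3)\quad(Y\in\mathbb R^{2\times2}).$$

**The limit for $\alpha=2$.** Let $\mathcal A_j$ be the set of $y\in W^{2,2}(S;\mathbb R^3)$ with $\nabla y^T\nabla y=(U^2)'$. At almost every point, exactly one rotation takes $Ue_1,Ue_2$ to $\partial_1y,\partial_2y$. Hence there is exactly one $\nu$ with $(\nabla y|\nu)\in K_j$, namely
$$\nu=c_1\partial_1y+c_2\partial_2y+c_3\,\partial_1y\times\partial_2y,\tag{1}$$
where $Ue_3=c_1Ue_1+c_2Ue_2+c_3\,Ue_1\times Ue_2$. Define
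$$\mathcal I_j(y)=\frac1{24}\int_S\bar Q(\nabla y^T\nabla\nu).$$

**The limit for $\alpha>2$.** The displacements $u_h:S\to\mathbb R^2$ and $v_h:S\to\mathbb R$ of a deformation $y_h$ are defined by
$$U\big(\hat y_h-U(x',0)\big)=(\sigma u_h,\varepsilon v_h).\tag{2}$$
Let $\lambda=1$ for $\alpha\le4$ and $\lambda=0$ for $\alpha>4$. For $u\in W^{1,2}(S;\mathbb R^2)$ and $v\in W^{2,2}(S)$, put
$$T=\operatorname{sym}\nabla u+\frac\lambda2|U^{-1}e_3|^2\,\nabla v\otimes\nabla v,\qquad
\mathcal I_j(u,v)=\frac12\int_S\bar Q(T)+\frac1{24}\int_S\bar Q(\nabla^2v).$$
If $\alpha\ge4$, every such pair is called *admissible*. If $2<\alpha<4$, the admissible pairs are those with $T=0$. This gives the constrained ($\alpha<4$), full ($\alpha=4$) and linearized ($\alpha>4$) von Kármán models.

**Theorem.** *Assume* (H).

**A. Compactness and lower bound.** *If $\sup_hE_h(y_h)<\infty$, there are a subsequence and an index $j$ with the following properties.*

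1. *If $\alpha=2$, then $\nabla_hy_h\to(\nabla y|\nu)$ in $L^2$ for some $y\in\mathcal A_j$, and $\liminf E_h(y_h)\ge\mathcal I_j(y)$.*
2. *If $\alpha>2$, then after composing $y_h$ with rigid motions, $u_h\rightharpoonup u$ and $v_h\to v$ in $W^{1,2}$. The pair $(u,v)$ is admissible, and $\liminf E_h(y_h)\ge\mathcal I_j(u,v)$.*

**B. Recovery.** *Fix any $j$.*

1. *Let $\alpha=2$ and assume $(*)$. For each $y\in\mathcal A_j$ there are $y_h$ with $\nabla_hy_h\to(\nabla y|\nu)$ in $L^2$ and $E_h(y_h)\to\mathcal I_j(y)$.*
2. *Let $\alpha>2$. If $\alpha<4$, assume that $S$ is simply connected and satisfies $(*)$. For each admissible $(u,v)$ there are $y_h$ with $v_h\to v$ in $W^{1,2}$ and $E_h(y_h)\to\mathcal I_j(u,v)$. If $\alpha\ge4$, also $u_h\to u$ in $W^{1,2}$.*

### Previous results

The hierarchy for one well and no penalty is due to Friesecke, James and Müller [FJM1, FJM2]. The theorem above is Tolotti's main result [T, Theorems 1.1 and 1.3]. He assumes $\eta\ge ch^{\alpha/3}$ in place of the first condition in (H). He also applies the theorem to dead loads, which we do not discuss.

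To my knowledge, his is the only earlier proof. It selects a well by the geodesic-distance method of Alicandro, Dal Maso, Lazzaroni and Palombaro [ADLP], with separate cases for the growth of $W$. It then applies the geometric rigidity theorem of [FJM1] and constructs approximating rotation fields. The related multi-well estimates of [ARS] also rest on that theorem.

### What is new

- **Geometric rigidity and quantitative well selection are both removed.** Lemma 1 replaces them with Korn's inequality and a continuity argument. The well is determined afterwards, from the limit.
- **The remaining steps are shorter.** The lower bound uses no rotation fields, and one formula gives all recovery sequences. For $2<\alpha<4$, one linear system gives both the smooth approximation and the exact isometries. It replaces the appendix of [T] and needs no bound on $\nabla v$.
- **The hypothesis is weaker.** We need only $\eta\gg h^{(\alpha+1)/3}$. For example, $p=2$ is now possible for every $\alpha>2$, whereas the assumptions of [T] allow it only for $\alpha>3$.

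Treating nonlinear strain as a perturbation of linear strain goes back to John [J]. The averaging on cells of size $h$, the identification of the limiting strain and the form of the ansatz are adapted from [FJM1, FJM2, T].

### Results used without proof

Besides textbook facts on Sobolev spaces and smooth surfaces, we use the following.

**Korn and Sobolev–Poincaré inequalities** (see [D, §4] and [B]). Call a bounded open set $D\subset\mathbb R^3$ *$\kappa$-regular* if it is star-shaped with respect to a ball of radius at least $\kappa\operatorname{diam}D$. On such a set,
$$\|\nabla\psi-(\nabla\psi)_D\|_2\le C_\kappa\|\operatorname{sym}\nabla\psi\|_2,\qquad \|f-f_D\|_2\le C_\kappa\|\nabla f\|_{6/5}.$$
We also use Korn's inequality on $S$.

**Hornung's density theorem** [H, Theorem 1]. If $S$ satisfies $(*)$, the smooth isometric immersions $S\to\mathbb R^3$ are strongly dense in the $W^{2,2}$ isometric immersions. By a linear change of variables, the smooth elements of $\mathcal A_j$ are dense in $\mathcal A_j$. As in [T], this is used only for recovery sequences with $\alpha<4$.

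## 2. Pointwise facts

Fix $U=U_j$. Let $g(F)=\frac12(F^TF-U^2)$ and $\omega(t)=\min\{t,t^2\}$. For $P\in K_j$,
$$g(P+H)=\operatorname{sym}(P^TH)+\tfrac12H^TH.\tag{3}$$
Near $K_j$, the quantities $|g(F)|$ and $\rho(F)$ are comparable. One direction follows from (3). For the other, polar decomposition of $X=FU^{-1}$ gives $\operatorname{dist}(X,SO(3))=|\sqrt{X^TX}-\mathrm{Id}|\le|X^TX-\mathrm{Id}|$.

For every $P\in K$ and every matrix $F$,
$$|\operatorname{sym}(P^T(F-P))|\le C\rho(F)+C\omega(|F-P|).\tag{4}$$
This follows from (3) when $|F-P|$ is small. Otherwise the last term alone bounds the left side. In particular, (4) holds even when $F$ lies in another well.

The form $Q$ is nonnegative. It vanishes on skew $X$, because $U^{-1}X$ is then tangent to $K_j$ at $U$. Hence $Q(X)=Q(\operatorname{sym}X)$. Minimizing a nonnegative quadratic form along a subspace is a linear problem, so there is a linear map $L$ with
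$$Q(X)\ge\bar Q(X')=Q\big(X+(LX)\otimes e_3\big)\qquad(X\in\mathbb R^{3\times3}).\tag{5}$$

Finally, write $F=P+H$ with $P$ a nearest point of $K_j$. Frame indifference gives $W(F)=W(U+U^{-1}P^TH)$. By Taylor's formula and (3),
$$W(F)=\tfrac12Q(g(F))+o(|g(F)|^2)\qquad\text{as }\operatorname{dist}(F,K_j)\to0.\tag{6}$$

## 3. Rigidity from Korn's inequality

An inclusion of another phase of diameter $\eta$ costs energy of order $\eta^3$. The next lemma shows that, below this threshold, the nonlinear term in (4) can be absorbed.

**Lemma 1.** *Let $p>6/5$. There are $c_0,C>0$, depending only on $K,p,\kappa$, with the following property. Let $D$ be $\kappa$-regular, $\eta>0$, $w\in W^{1,2}(D;\mathbb R^3)$ and $F=\nabla w$. If*
$$\mathcal E:=\int_D\rho(F)^2+\eta^p|\nabla F|^p\le c_0\eta^3,$$
*then $\int_D|F-F_D|^2\le C\mathcal E$.*

**Proof.** We may assume $\mathcal E>0$. Put $t=|F-F_D|$ and $m=\|t\|_2$.

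*Step 1: Korn.* We claim that
$$m\le C\|\rho(F)\|_2+C\|\omega(t)\|_2.\tag{7}$$
Since $\rho$ is 1-Lipschitz, $\rho(F_D)\le t+\rho(F)$ pointwise. If $\rho(F_D)=1$, this gives $t\le\omega(t)+\rho(F)$, and (7) follows.

Otherwise a point $P\in K$ nearest to $F_D$ satisfies $|F-P|\le2t+\rho(F)$. Thus $\omega(|F-P|)\le9\omega(t)+3\rho(F)$. Korn's inequality for $\psi=P^T(w-Px)$ gives $m\le C\|\operatorname{sym}(P^T(F-P))\|_2$, and (4) yields (7).

*Step 2: interpolation.* Define $\theta>1$ by $\frac{\theta-1}2+\frac1p=\frac56$. We have the Gagliardo–Nirenberg inequality
$$\|t^\theta\|_2\le Cm^{\theta-1}\|\nabla F\|_p.\tag{8}$$
To verify it, note that it is scale invariant, and take $|D|=1$. The function $f=(t^\theta-(2m)^\theta)^+$ vanishes on at least three quarters of $D$. The Sobolev–Poincaré and Hölder inequalities therefore give
$$\|f\|_2\le C\|t^{\theta-1}\nabla F\|_{6/5}\le Cm^{\theta-1}\|\nabla F\|_p.$$
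They also give $m\le C\|\nabla F\|_p$. Since $t^\theta\le f+(2m)^\theta$, (8) follows.

For every $\delta>0$ we have $\omega(t)\le\delta t+\delta^{1-\theta}t^\theta$. Insert this in (7), fix $\delta$ small, and absorb the term $C\delta m$. By (8),
$$m\le C_0\big(\mathcal E^{1/2}+m^{\theta-1}\mathcal E^{1/p}/\eta\big).\tag{9}$$

*Step 3: continuity.* Place the origin at the centre of the ball with respect to which $D$ is star-shaped. For $0<r\le1$, the set $rD$ is $\kappa$-regular and lies in $D$. Hence $m(r)=\|F-F_{rD}\|_{L^2(rD)}$ also satisfies (9).

The function $m(r)$ is continuous and tends to $0$ as $r\to0$. If it took the value $2C_0\mathcal E^{1/2}$, then (9) would give
$$\mathcal E^{1/2}\le(2C_0)^{\theta-1}\mathcal E^{5/6}/\eta,\qquad\text{that is,}\qquad \mathcal E\ge(2C_0)^{-3(\theta-1)}\eta^3.$$
This is excluded when $c_0$ is small. So $m(1)<2C_0\mathcal E^{1/2}$. ∎

**Lemma 2.** *Suppose $E_h(y_h)\le C$, and put $F_h=\nabla_hy_h$. For small $h$ there is $M_h\in W^{1,2}(S;\mathbb R^{3\times3})$ with*
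$$\|F_h-M_h\|_{L^2(\Omega)}\le C\varepsilon h,\qquad \|\nabla M_h\|_{L^2(S)}\le C\varepsilon.$$

**Proof.** For each $z\in S$, choose an open set $V_z$ that is star-shaped with respect to a disc of radius $h$ and satisfies
$$S\cap B_{2h}(z)\subset V_z\subset S\cap B_{Ch}(z).$$
If $B_{2h}(z)\subset S$, take that disc. Otherwise use a chart in which $S=\{x_2>\varphi(x_1)\}$ with $\varphi$ $\ell$-Lipschitz, and take
$$V_z=\{|x_1-z_1|<2h,\ \varphi(x_1)<x_2<z_2+(5\ell+2)h\}.$$
The required disc is then centred at $z+(5\ell+1)he_2$.

The cells $V_z\times hI$ are $\kappa$-regular for a fixed $\kappa$. The unscaled deformation $w(x',hx_3)=y_h(x)$ has total energy $O(h^{\alpha+1})$, which is $o(\eta^3)$ by (H). So Lemma 1 applies on every cell. It gives constant matrices $X_z$ with
$$d_z:=\int_{V_z\times I}|F_h-X_z|^2\le C\int_{V_z\times I}W(F_h)+\eta^p|\nabla_h^2y_h|^p.$$

Define
$$M_h(x')=\int_Sk(x',s)\hat F_h(s)\,ds,\qquad k(x',s)=\frac{(h-|x'-s|)^+}{\int_S(h-|x'-s'|)^+\,ds'}.$$
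The kernel has integral one in $s$. Since $S$ is Lipschitz, the denominator is at least $ch^3$, so $|k|+h|\nabla_{x'}k|\le Ch^{-2}$. Subtracting $X_z$ and using Cauchy–Schwarz gives
$$|M_h-X_z|^2+h^2|\nabla M_h|^2\le Ch^{-2}d_z\quad\text{on }S\cap B_h(z).$$
Let $z$ range over a maximal $h$-separated subset of $S$. The discs $B_h(z)$ cover $S$, and the sets $V_z$ have bounded overlap. Integrating and summing gives
$$\|F_h-M_h\|_2^2+h^2\|\nabla M_h\|_2^2\le C\sum_zd_z\le Ch^\alpha.\qquad∎$$

## 4. Proof of part A

We may assume that $E_h(y_h)$ converges to its lower limit, and we pass to subsequences freely.

### Step 1: the well

We have $\|\rho(F_h)\|_2\le C\varepsilon h$. Let $\bar F_h$ be the mean of $F_h$ over $\Omega$. Lemma 2 and Poincaré's inequality give $\|F_h-\bar F_h\|_2\le C\varepsilon$.

For small $h$, the set $\{\rho(F_h)<1\}$ fills at least half of $\Omega$. On this set, $\operatorname{dist}(\bar F_h,K)\le|F_h-\bar F_h|+\rho(F_h)$. Hence
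$$\operatorname{dist}(\bar F_h,K)\le C\varepsilon.$$

*If $\alpha=2$*, then $\varepsilon=1$ and $M_h$ is bounded in $W^{1,2}$. So $F_h\to P$ in $L^2$ for some $P\in W^{1,2}(S;K)$. The Sobolev map $P^TP$ takes finitely many values, so it is constant. Thus $P$ takes values in a single well $K_j$. After subtraction of its mean, $y_h$ converges in $W^{1,2}$ to a map $y(x')$ whose derivatives are the first two columns of $P$. Therefore $y\in\mathcal A_j$ and $P=(\nabla y|\nu)$.

*If $\alpha>2$*, we may assume that the well $K_j$ nearest to $\bar F_h$ does not depend on $h$. By polar decomposition, rotate $y_h$ so that $\bar F_hU^{-1}$ is symmetric positive definite. Then $U\bar F_h$ is symmetric and $|\bar F_h-U|\le C\varepsilon$. Translate $y_h$ so that $u_h$ and $v_h$ have mean zero. In this case $F_h\to P:=U$ in $L^2$.

In both cases $(M_h-U)/\varepsilon$ is bounded in $W^{1,2}(S)$, and hence in $L^4(S)$. By Rellich's theorem,
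$$A_h:=(F_h-U)/\varepsilon\to A\ \text{ in }L^2(\Omega),\qquad A\in W^{1,2}(S;\mathbb R^{3\times3}).\tag{10}$$

### Step 2: the displacements, for $\alpha>2$

By (2), the first two columns of $U\hat A_h$ form the gradient of $(\sigma u_h/\varepsilon,v_h)$. Thus $v_h\to v$ in $W^{1,2}$ for some $v$.

Applying (4) to $M_h$ gives
$$\|\operatorname{sym}(U(F_h-U))\|_2\le C\big(\|F_h-M_h\|_2+\|\rho(M_h)\|_2+\|M_h-U\|_4^2\big)\le C\sigma.$$
So $\operatorname{sym}\nabla u_h$ is bounded in $L^2$. The mean of $\nabla u_h$ is symmetric, so Korn's inequality gives $u_h\rightharpoonup u$ in $W^{1,2}$.

Since $\sigma/\varepsilon\to0$, these bounds also show that $UA$ is skew and $(UA)'=0$. Therefore
$$UA=N_v:=e_3\otimes\nabla v-\nabla v\otimes e_3,$$
and in particular $v\in W^{2,2}$. As $Ae_a=\partial_av\,U^{-1}e_3$, formulas (3) and (10) give
$$g(\hat F_h)'=\sigma\operatorname{sym}\nabla u_h+\frac{\varepsilon^2}2\Big(|U^{-1}e_3|^2\,\nabla v\otimes\nabla v+o(1)\Big),\tag{11}$$
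where $o(1)$ tends to zero in $L^1(S)$.

### Step 3: the lower bound, for all $\alpha\ge2$

By Lemma 2, $Z_h=(F_h-\hat F_h)/(\varepsilon h)$ is bounded in $L^2$. Let $Z$ be its weak limit. We have $\hat Z_h=0$, and equality of mixed derivatives gives $\partial_3Z_he_a=\partial_aA_he_3$. Hence $Ze_a=x_3\,\partial_aAe_3$, so
$$(P^TZ)'=x_3G_1,\qquad G_1=\begin{cases}\nabla y^T\nabla\nu,&\alpha=2,\\-\nabla^2v,&\alpha>2.\end{cases}$$

Let $\chi_h$ and $\tau_h$ be the indicators of $\{|F_h-P|\le\delta_h\}$ and $\{|\hat F_h-P|\le\delta_h\}$. Choose $\delta_h\to0$ so slowly that both indicators tend to $1$ in measure. Since $\|\rho(\hat F_h)\|_2\le C\varepsilon h$, we may assume
$$\tau_h\,g(\hat F_h)/(\varepsilon h)\rightharpoonup G_0\quad\text{in }L^2(S).$$
Now use the identity
$$g(F_h)=g(\hat F_h)+\tfrac{\varepsilon h}2\operatorname{sym}\big((F_h+\hat F_h)^TZ_h\big).$$
Weak limits may be multiplied by uniformly bounded factors that converge in measure. Therefore
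$$G_h:=\chi_h\tau_h\,g(F_h)/(\varepsilon h)\rightharpoonup G_0+\operatorname{sym}(P^TZ)\quad\text{in }L^2(\Omega).$$
By (6), $E_h(y_h)\ge\frac12\int_\Omega Q(G_h)-o(1)$. Convexity and (5) give
$$\liminf E_h(y_h)\ge\frac12\int_\Omega\bar Q(G_0'+x_3G_1)=\frac12\int_S\bar Q(G_0')+\frac1{24}\int_S\bar Q(G_1).$$

Since $\bar Q\ge0$, this proves the claim for $\alpha=2$. For $\alpha>2$, multiply (11) by $\tau_h/\sigma$ and pass to the weak limit in $L^1$.

- If $\alpha<4$, then $\sigma=\varepsilon^2\gg\varepsilon h$, and we obtain $T=0$.
- If $\alpha\ge4$, then $\sigma=\varepsilon h$ and $\varepsilon^2/\sigma\to\lambda$, and we obtain $G_0'=T$.

This proves part A. ∎

*Remark.* For the same $j$, the lower bound holds for any choice of rigid motions that makes $u_h,v_h$ converge as stated. Indeed, the first two columns of $\bar F_h-U$ are then $O(\varepsilon)$. So is the third, by (1) and $\operatorname{dist}(\bar F_h,K_j)\le C\varepsilon$. The rest of our normalization served only to obtain convergence of $u_h,v_h$.

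## 5. Proof of part B

**Lemma 3.** *Let $\phi_h,\beta_h:\bar S\to\mathbb R^3$ be smooth, and let $P_h=(\nabla\phi_h|\beta_h)$ satisfy $|\nabla P_h|+|\nabla^2P_h|\le C\varepsilon$. Suppose that*
$$P_h\to P,\qquad \frac{g(P_h)}{\varepsilon h}\to H_0,\qquad \frac{P_h^T(\nabla\beta_h|0)}\varepsilon\to H_1$$
*uniformly, where the limits are smooth and $P$ takes values in $K_j$. Then there are $y_h$ with $\nabla_hy_h\to P$ uniformly, $\|\hat y_h-\phi_h\|_{C^1}\le C\varepsilon h^2$, and*
$$E_h(y_h)\to\frac12\int_S\bar Q(H_0')+\frac1{24}\int_S\bar Q(H_1').$$

**Proof.** With $L$ from (5), set
$$y_h=\phi_h+hx_3\beta_h+\varepsilon h^2P^{-T}L\big(x_3H_0+\tfrac12x_3^2H_1\big).$$
The bound on $\hat y_h-\phi_h$ is immediate. Writing $H=H_0+x_3H_1$, we have
$$\nabla_hy_h=P_h+hx_3(\nabla\beta_h|0)+\varepsilon h\,(P^{-T}LH)\otimes e_3+O(\varepsilon h^2).$$
Thus $\nabla_hy_h\to P$ and $g(\nabla_hy_h)/(\varepsilon h)\to\operatorname{sym}(H+(LH)\otimes e_3)$ uniformly. By (5) and (6), the elastic part of $E_h$ tends to $\frac12\int_\Omega\bar Q(H')$, which is the stated limit. Finally, $|\nabla_h^2y_h|\le C\varepsilon$, so the penalty tends to zero by (H). ∎

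Since $\varepsilon h^2=o(\sigma)$ and $\varepsilon h^2=o(\varepsilon)$, the limits of the displacements (2) can be computed from $\phi_h$. In each regime below we approximate the data strongly by smooth data, with convergence of the limit energy, and recover the smooth data by Lemma 3. A diagonal argument then gives the claim.

### The case $\alpha=2$

By (1), the map $y\mapsto\nabla y^T\nabla\nu$ is continuous from $\mathcal A_j\subset W^{2,2}$ to $L^2$. By Hornung's theorem we may therefore take $y$ smooth. Apply Lemma 3 with $\phi_h=y$ and $\beta_h=\nu$. Then $H_0=0$ and $H_1'=\nabla y^T\nabla\nu$, as required.

### The case $\alpha\ge4$

The functional $\mathcal I_j$ is continuous on $W^{1,2}\times W^{2,2}$, so we may take $u,v$ smooth. Set
$$\phi_h=U(x',0)+\varepsilon U^{-1}(hu,v),\qquad \beta_h=Ue_3-\varepsilon U^{-1}(\nabla v,0).$$
Then $P_h=U+\varepsilon U^{-1}(N_v+h\nabla u)$. By (3), Lemma 3 applies with
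$$H_0=\operatorname{sym}\nabla u+\tfrac\lambda2N_v^TU^{-2}N_v,\qquad H_1=-\nabla^2v.$$
Here $H_0'=T$, and the displacements converge to $(u,v)$.

### The case $2<\alpha<4$

We use isometries whose bending strain is exactly a prescribed Hessian. Their existence is a special case of the fundamental theorem of surfaces with $L^2$ coefficients [L]. We give a direct proof.

**Lemma 4.** *Let $S$ be simply connected, and let $v\in W^{2,2}(S)$ satisfy $\det\nabla^2v=0$. There is $y\in\mathcal A_j$ whose frame $P=(\nabla y|\nu)$ solves*
$$\partial_aP=PU^{-2}\partial_aN_v.\tag{12}$$
*In particular, $\nabla y^T\nabla\nu=-\nabla^2v$.*

**Proof.** The skew matrices $\Gamma_a=U^{-1}(\partial_aN_v)U^{-1}$ lie in $L^2$ and satisfy $\partial_1\Gamma_2=\partial_2\Gamma_1$. They are linearly dependent almost everywhere, because $\det\nabla^2v=0$. Hence $[\Gamma_1,\Gamma_2]=0$. We solve $\partial_aR=R\Gamma_a$ with $R$ valued in $SO(3)$.

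Take a square compactly contained in $S$, with its centre as the origin, and let $\Gamma_a^k$ be mollifications of $\Gamma_a$. Starting from $R^k(0)=\mathrm{Id}$, solve $\partial_1R^k=R^k\Gamma_1^k$ along $x_2=0$. Then solve $\partial_2R^k=R^k\Gamma_2^k$ along vertical lines. The defect
$$\Delta^k=(\partial_1R^k-R^k\Gamma_1^k)(R^k)^T$$
vanishes on $x_2=0$, and differentiation gives
$$\partial_2\Delta^k=R^k[\Gamma_1^k,\Gamma_2^k](R^k)^T\to0\quad\text{in }L^1.$$
So $\Delta^k\to0$ in $L^1$, and the rotations $R^k$ are bounded in $W^{1,1}$. A subsequence converges almost everywhere to a solution on the square.

Two solutions $R,\tilde R$ satisfy $\nabla(R\tilde R^T)=0$, so locally they differ by a constant left factor. Since $S$ is simply connected, the local solutions patch to a solution on $S$. The equation shows that $R\in W^{1,2}(S)$.

Now $P=RU$ solves (12). The expression $\partial_aPe_b=\partial_{ab}v\,PU^{-2}e_3$ is symmetric in $a,b$, so the first two columns of $P$ form the gradient of some $y\in\mathcal A_j$. The last assertion follows from $P^T\partial_aP=\partial_aN_v$. ∎

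Let $(u,v)$ be admissible. The operator $X\mapsto\partial_{22}X_{11}+\partial_{11}X_{22}-2\partial_{12}X_{12}$ annihilates $\operatorname{sym}\nabla u$ and sends $\nabla v\otimes\nabla v$ to $-2\det\nabla^2v$, in distributions. So $T=0$ implies $\det\nabla^2v=0$. It now suffices to recover the energy $\frac1{24}\int_S\bar Q(\nabla^2v)$ for every $v\in W^{2,2}$ with $\det\nabla^2v=0$.

*Reduction to smooth $v$.* Take $y$ from Lemma 4. Hornung's theorem gives smooth $y_k\in\mathcal A_j$ with $y_k\to y$ in $W^{2,2}$. Then $B_k=\nabla y_k^T\nabla\nu_k\to-\nabla^2v$ in $L^2$.

Because the metric is constant, $\partial_{ab}y_k$ is normal to the surface. By (1), $(B_k)_{ab}=-\nu_k\cdot\partial_{ab}y_k$ is therefore a constant multiple of the second fundamental form. The Gauss and Codazzi equations show that this symmetric field has zero determinant and is curl-free.

Since $S$ is simply connected, $B_k=-\nabla^2v^k$ for a smooth $v^k$, and $\det\nabla^2v^k=0$. After adding affine functions, $v^k\to v$ in $W^{2,2}$.

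*Recovery of smooth $v$.* Apply Lemma 4 to $\varepsilon v$. Call the resulting isometry $\phi_h$ and its frame $P_h=(\nabla\phi_h|\beta_h)$. Differentiating (12) shows that $P_h$ is smooth and that $|\nabla P_h|+|\nabla^2P_h|\le C\varepsilon$.

Fix $x_0\in S$, and rotate $\phi_h$ so that $P_h(x_0)=\exp(\varepsilon U^{-1}N_v(x_0)U^{-1})U$. Then $P_h=U+O(\varepsilon)$. Inserting this in (12) and integrating gives
$$P_h=U+\varepsilon U^{-1}N_v+O(\varepsilon^2).$$
After a translation, it follows that
$$\phi_h=U(x',0)+\varepsilon v\,U^{-1}e_3+O(\varepsilon^2)\quad\text{in }C^1.$$
Lemma 3 applies with $H_0=0$ and $H_1=-\nabla^2v$. It gives $v_h\to v$ in $W^{1,2}$ and $E_h(y_h)\to\frac1{24}\int_S\bar Q(\nabla^2v)$. This completes the proof of the theorem. ∎
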